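\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\title[The Lebesgue property and Haar-$\ell_1^+$ sequences]{A short proof of the Haar-$\ell_1^+$ characterization of the Lebesgue property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}{\operatorname{co}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\begin{abstract}
A theorem of Pizzotti and of Gaebler and Sar\i{} states that all Riemann-integrable functions from $[0,1]$ into a Banach space $X$ are almost everywhere continuous exactly when all normalized basic sequences in $X$ are Haar-$\ell_1^+$. We give a short and self-contained proof. From a Riemann-integrable function that is not almost everywhere continuous, we select a normalized basic sequence whose Haar averages are, up to a fixed factor, differences of two Riemann sums of that same function.
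\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Let $X$ be a real or complex Banach space. One says that $X$ has \emph{the Lebesgue property} if Riemann integrability of a function $f:[0,1]\to X$ forces $f$ to be continuous almost everywhere. The scalar field has this property by Lebesgue's criterion, and Graves \cite{Graves} showed in 1927 that a Banach space can fail it. Both $\ell_1$ and the Tsirelson space have it \cite{dRF}, whereas $c_0$ and $\ell_p$ for $1<p<\infty$ do not. See \cite{Gordon,Naralenkov} for further examples.

Gaebler and Sar\i{} \cite[Theorem 3.1]{GS} proved that \emph{$X$ has the Lebesgue property if and only if every normalized basic sequence in $X$ is Haar-$\ell_1^+$.} This condition, recalled in Definition \ref{Haar}, is a lower estimate for averages of $2^m$ terms of the sequence, one from each set on the $m^{\text{th}}$ level of a dyadic tree of subsets of $\N$. They report that essentially the same result is in the 1989 thesis of Pizzotti \cite{Pizzotti}, which we know only through their account. A reformulation for trees of vectors is deduced from the theorem in \cite[Section 2]{GMS}.

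The difficulty is to produce a basic sequence from a function that witnesses the failure of the Lebesgue property. The proof in \cite{GS} does this through a result of Haydon and Odell, mentioned in \cite{Haydon} and refined by Pizzotti, by which the witness can be taken to be a Dirichlet-type function. That argument reduces Riemann integrability to dyadic partitions. It then moves differences of values of the function to dyadic points, changes variables to make the support dense, and normalizes. Finally, it embeds a separable subspace into $C[0,1]$ and performs a gliding hump argument there. Each modification gives a new function whose integrability has to be checked \cite[Propositions 2.2--2.4]{GS}.

In the proof below, the given function $f$ is kept throughout, and it is the partitions that are adapted. We cut $[0,1]$ repeatedly so as to halve the measure of a set on which $f$ oscillates, and we take one normalized difference of values of $f$ from each resulting interval. The normalizing factors are then absorbed into the \emph{lengths} of the intervals of a partition. In this way, \emph{each average to be estimated is a fixed multiple of a difference of two Riemann sums of $f$} (see \eqref{key}), so it is small by the definition of the integral. No auxiliary function, change of variables, unconditionality estimate, separable reduction or embedding theorem is needed for this implication. The result of Haydon, Odell and Pizzotti comes out as a consequence.

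Several ingredients are inherited from the argument in \cite{GS}: the differences of values of $f$, the distribution of measure on a set where $f$ oscillates (used there to change variables), and the application of Lebesgue's criterion to finite-dimensional images of $f$. The basic sequence is selected by the classical method of Mazur. For the easier implication we use the Dirichlet-type function, padding and convexity arguments of \cite{GS}, combined into one estimate. What we contribute is the direct passage from $f$ to the identity \eqref{key}.

\section{Background Material}\label{Sec2}

We write $\mu$ for Lebesgue measure, $|I|$ for the length of an interval $I$, and $\co(V)$ for the convex hull of a set $V$.

\subsection{Riemann sums}

A \emph{Riemann sum} of $f:[0,1]\to X$ is a vector $\sum_{l=1}^{d}(p_l-p_{l-1})f(t_l)$, where $0=p_0<\dots<p_d=1$ and the tags $t_l$ lie in $[p_{l-1},p_l]$. Its \emph{mesh} is $\max_l(p_l-p_{l-1})$. The function $f$ is \emph{Riemann-integrable} if its Riemann sums converge in norm as the mesh tends to zero. Such a function is bounded, as one sees by varying one tag at a time in a fixed fine partition. Moreover, for each $x^*\in X^*$, the scalar function $x^*\circ f$ is Riemann-integrable, and hence almost everywhere continuous by Lebesgue's criterion.

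Let $\rho_f(\eta)$ be the diameter of the set of Riemann sums of $f$ with mesh at most $\eta$. Thus $\rho_f(\eta)\to0$ as $\eta\to0$ if $f$ is Riemann-integrable. If $L_1,\dots,L_r\subset[0,1]$ are closed intervals with disjoint interiors, $0<|L_j|\le\eta$ and $u_j,v_j\in L_j$, then
\begin{equation}\label{two}
\Big\|\sum_{j=1}^{r}|L_j|\big(f(u_j)-f(v_j)\big)\Big\|\le\rho_f(\eta).
\end{equation}
Indeed, complete the $L_j$ to a partition with mesh at most $\eta$. Tag it once with the $u_j$ and once with the $v_j$, using the same tags on the added intervals, and subtract.

\subsection{Haar systems and basic sequences}

A sequence $(e_i)$ of unit vectors is a \emph{normalized basic sequence} if there is a constant $K_b$ with $\|\sum_{i\le n}a_ie_i\|\le K_b\|\sum_{i\le N}a_ie_i\|$ for all $n\le N$ and all scalars $a_i$.

\begin{definition}[\cite{GS}]\label{Haar}
A \emph{Haar system} is a family of infinite sets $A^m_j\subset\N=\{1,2,\dots\}$, indexed by $m\ge0$ and $0\le j<2^m$, such that $A^0_0=\N$ and each $A^m_j$ is the disjoint union of $A^{m+1}_{2j}$ and $A^{m+1}_{2j+1}$. Given a Haar system and a sequence $(e_i)$ of unit vectors, put
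\[
\alpha_m=\sup\Big\{\frac1{2^m}\Big\|\sum_{j=0}^{2^m-1}e_{i_j}\Big\| \;:\; 2^m\le i_j\in A^m_j \text{ for } 0\le j<2^m\Big\}.
\]
A normalized basic sequence is \emph{Haar-$\ell_1^+$} if $\limsup_m\alpha_m>0$ for every Haar system.
\end{definition}

The following lemma is the standard selection argument of Mazur (cf.\ \cite[Section 1.5]{AK}). We include its proof.

\begin{lemma}\label{Mazur}
Let $S_1,S_2,\dots$ be sets of unit vectors in $X$, each having $0$ in its weak closure. Then there is a basic sequence $(e_i)$ with $e_i\in S_i$ for every $i$.
\end{lemma}

\begin{proof}
Choose alternately vectors $e_n\in S_n$ and finite sets $\emptyset=F_0\subset F_1\subset\cdots$ of norm-one functionals so that
\[
|x^*(e_n)|\le2^{-n-3}\ \text{ for } x^*\in F_{n-1},\qquad
\max_{x^*\in F_n}|x^*(y)|\ge\tfrac12\|y\|\ \text{ for } y\in\operatorname{span}\{e_1,\dots,e_n\}.
\]
The hypothesis provides $e_n$. To get $F_n$, add to $F_{n-1}$ norming functionals for a finite $\frac12$-net in the unit sphere of the span.

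Given scalars $a_1,\dots,a_N$, put $s_r=\sum_{i\le r}a_ie_i$, and let $M=\|s_n\|$ be the largest of the norms $\|s_1\|,\dots,\|s_N\|$. Then $|a_i|\le2M$ for all $i$. Taking $x^*\in F_n$ with $|x^*(s_n)|\ge M/2$, we get
\[
\|s_N\|\ge|x^*(s_N)|\ge\frac M2-2M\sum_{i>n}2^{-i-3}\ge\frac M4 .
\]
Hence $(e_i)$ is basic with $K_b=4$.
\end{proof}

\section{The characterization of the Lebesgue property}\label{Sec3}

\begin{theorem}[Pizzotti; Gaebler and Sar\i]\label{main}
For a Banach space $X$, the Lebesgue property is equivalent to the condition that every normalized basic sequence in $X$ is Haar-$\ell_1^+$.
\end{theorem}

\begin{proof}
Suppose first that $f:[0,1]\to X$ is Riemann-integrable but not almost everywhere continuous. Let $K_\delta$ be the closed set of points each of whose neighborhoods contains $u,v$ with $\|f(u)-f(v)\|\ge\delta$. The set of discontinuities of $f$ is $\bigcup_{n}K_{1/n}$. After multiplying $f$ by a constant, we may therefore assume that $K=K_1$ has measure $c>0$.

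Put $J^0_0=[0,1)$. Using the intermediate value theorem, cut each $J^n_k=[a,b)$ into intervals $J^{n+1}_{2k}=[a,s)$ and $J^{n+1}_{2k+1}=[s,b)$ that meet $K$ in sets of equal measure. Then
\begin{equation}\label{length}
|J^n_k|\ge\mu(K\cap J^n_k)=c\,2^{-n}\qquad(n\ge0,\ 0\le k<2^n).
\end{equation}

For $i=2^n+k$ with $0\le k<2^n$, let $S_i$ consist of the unit vectors $(f(u)-f(v))/w$ for which
\begin{equation}\label{pairs}
u,v\in J^n_k,\qquad w=\|f(u)-f(v)\|\ge1,\qquad |u-v|\le c\,2^{-n}/w.
\end{equation}
We claim that $0$ is in the weak closure of $S_i$. Let $F\subset X^*$ be finite and let $\ep>0$. Since $K\cap J^n_k$ has positive measure, there is a point $t\in K$ in the interior of $J^n_k$ at which $x^*\circ f$ is continuous for all $x^*\in F$. Arbitrarily close to $t$ there are $u,v$ with $w=\|f(u)-f(v)\|\ge1$. If they are close enough, then \eqref{pairs} holds because $f$ is bounded, and $|x^*(f(u)-f(v))|/w<\ep$ for all $x^*\in F$. This proves the claim. By Lemma \ref{Mazur}, there is a normalized basic sequence
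\[
e_i=\frac{f(u_i)-f(v_i)}{w_i}\qquad(i\in\N),
\]
where $u_i,v_i,w_i$ satisfy \eqref{pairs} for $i=2^n+k$.

Let $A^m_j=\{i:u_i\in J^m_j\}$. This set contains $2^n+k$ whenever $J^n_k\subset J^m_j$, so it is infinite and $(A^m_j)$ is a Haar system. Fix $m$ and indices $2^m\le i_j\in A^m_j$. If $i_j=2^n+k$ with $0\le k<2^n$, then $n\ge m$, so $J^n_k$ is contained in the interval $J^m_j$ that it meets. By \eqref{pairs} and \eqref{length},
\[
u_{i_j},v_{i_j}\in J^m_j\qquad\text{and}\qquad|u_{i_j}-v_{i_j}|\le\frac{c\,2^{-m}}{w_{i_j}}\le|J^m_j|.
\]
Hence some closed interval $L_j\subset\overline{J^m_j}$ of length exactly $c\,2^{-m}/w_{i_j}$ contains both $u_{i_j}$ and $v_{i_j}$. These intervals have disjoint interiors and lengths at most $2^{-m}$, and
\begin{equation}\label{key}
\frac{c}{2^m}\sum_{j=0}^{2^m-1}e_{i_j}=\sum_{j=0}^{2^m-1}|L_j|\big(f(u_{i_j})-f(v_{i_j})\big).
\end{equation}
Now \eqref{two} gives $c\,\alpha_m\le\rho_f(2^{-m})\to0$. Thus $(e_i)$ is not Haar-$\ell_1^+$.

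\medskip

Conversely, suppose that $\alpha_m\to0$ for some normalized basic sequence $(e_i)$ and some Haar system $(A^m_j)$. For $n\ge0$ and $0\le k<2^n$, choose an index $i(n,k)\in A^n_k$ with $i(n,k)\ge2^n$. Define $g$ to be $e_{i(n,k)}$ at the midpoint of $I^n_k=(k2^{-n},(k+1)2^{-n})$, and $0$ at all other points of $[0,1]$. Then $g$ is nowhere continuous, so it suffices to show that $g$ is Riemann-integrable.

Fix $m$. Each dyadic rational in $I^m_j$ is the midpoint of some $I^n_k\subset I^m_j$, and for this pair $n\ge m$ and $A^n_k\subset A^m_j$. Hence $g$ maps $I^m_j$ into
\[
V_j=\{0\}\cup\{e_i:2^m\le i\in A^m_j\}.
\]
We claim that
\begin{equation}\label{convex}
\frac1{2^m}\Big\|\sum_{j=0}^{2^m-1}y_j\Big\|\le K_b\,\alpha_m\qquad\text{whenever } y_j\in\co(V_j).
\end{equation}
By convexity in each $y_j$, we may assume that $y_j\in V_j$. Replace each $y_j$ that equals $0$ by a vector $e_i\in V_j$ whose index exceeds those of all the original nonzero terms. The new sum has norm at most $2^m\alpha_m$ and the old sum is an initial part of it, so \eqref{convex} follows.

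Now take any Riemann sum of $g$, with mesh $\eta$. Since $0\in V_j$, the intervals of the partition that lie in $I^m_j$ contribute $2^{-m}y_j$ for some $y_j\in\co(V_j)$. Each remaining interval contains a multiple of $2^{-m}$, so at most $2^{m+1}$ intervals remain. The Riemann sum therefore has norm at most $K_b\alpha_m+2^{m+1}\eta$. Taking first $m$ large and then $\eta$ small, we see that $g$ is Riemann-integrable with integral $0$. Thus $X$ fails the Lebesgue property.
\end{proof}

\noindent{\bf Remarks.}

(1) The Haar system built in the first half of the proof satisfies $2^n+k\in A^n_k$, so the second half applies to it with $i(n,k)=2^n+k$. Consequently, if $X$ fails the Lebesgue property, there is a normalized basic sequence $(e_i)$ for which the function equal to $e_{2^n+k}$ at $(2k+1)/2^{n+1}$, and to $0$ elsewhere, is Riemann-integrable. This is the result of Haydon, Odell and Pizzotti \cite[Proposition 2.3]{GS}.

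(2) The block basis form of that result also follows. Suppose that $X$ has a basis with partial sum projections $P_r$. These have finite rank, so $\inf_{x\in S_i}\|P_rx\|=0$ for all $r$ and $i$. In place of Lemma \ref{Mazur}, we can then choose inductively $e_i\in S_i$ and a normalized block basis $(b_i)$ with $\|e_i-b_i\|\le2^{-i}$, taking for $b_i$ the normalization of a suitable $(P_{r_i}-P_{r_{i-1}})e_i$. The identity \eqref{key} holds for any choice of $e_i\in S_i$, and replacing $(e_i)$ by $(b_i)$ changes $\alpha_m$ by at most $2^{-m}$. So Remark (1) holds for $(b_i)$, and in Theorem \ref{main} it is enough to test normalized block bases.

\end{document}
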